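# The Query Complexity of Low-Degree Testing Over Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a set of $s$ elements of a field $\mathbb F$. We ask how many queries are needed to test whether a function $f:S^n\to\mathbb F$ has degree at most $d$. We give a test that makes $s^{O(1)}\cdot 2^{\widetilde O(d/s+\sqrt d)}$ queries, for every $\mathbb F$, $S$ and $n$. The best previous bound was $(sd)^{O(s^3d)}$.

The exponent is optimal up to logarithmic factors. The term $d/s$ is needed for every $S$, by a standard argument. We prove that the term $\sqrt d$ is needed for generic $S$, however large $S$ is. Thus the $\mathrm{poly}(d)$-query test of Rubinfeld and Sudan has no analogue over general grids. On the other hand, $\mathrm{poly}(d)$ queries do suffice over the integer grid $\{0,\dots,s-1\}^n$ with $s=\Theta(d^3)$. So the complexity of low-degree testing depends on the arithmetic of $S$, even when all coordinates use the same set.

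## 1 Introduction

This paper is about the cost of testing polynomials on a grid. We are given a degree bound $d$, a finite subset $S$ of a field $\mathbb F$, and oracle access to $f:S^n\to\mathbb F$. A test must accept if $f$ agrees with a polynomial of degree at most $d$. Otherwise it must reject with probability proportional to the distance of $f$ from such polynomials. All queries must lie in $S^n$, and their number must not depend on $n$. Our goal is to understand this number as a function of $d$ and $s=|S|$.

**Testing over a whole field:** When $S=\mathbb F$ is finite, the answer is well understood. Over large fields, $\mathrm{poly}(d)$ queries suffice [RS96]. Over a field of any size $s$, the work of [AKKLR05, KR06, JPRZ09] gives $s^{O(1+d/s)}$ queries, and optimal analyses appear in [BKSSZ10, HSS13]. These tests restrict $f$ to random lines or affine subspaces. The test over the reals in [ABFKY23] also uses lines, and it queries points outside the support of the underlying distribution.

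**Testing over a grid:** A grid usually contains very few lines. Early tests on grids used axis-parallel lines and made $\mathrm{poly}(n)$ queries [BFL91]. Bafna, Srinivasan and Sudan [BSS20] removed the dependence on $n$ for $s=2$, using $2^{O(d)}$ queries. That result has recently been extended to Boolean slices [ABSSW26].

Amireddy, Srinivasan and Sudan [ASS23] gave the first test for an arbitrary set $S$, with $(sd)^{O(s^3d)}$ queries. They also showed that $\Omega(\log n)$ queries can be necessary if different coordinates use different sets. Their upper bound grows exponentially with $s$, whereas over finite fields a large alphabet makes testing easier. This leaves open whether a grid $S^n$ is really harder to test than a vector space of the same size, and if so by how much.

### 1.1 Our results

We call a function *degree-$d$* if it agrees with a polynomial of degree at most $d$. Local tests are defined in Section 2.1. Throughout, $d\ge1$ and $s\ge2$. All implied constants are absolute, and all our tests are non-adaptive and one-sided.

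**Theorem 1.1.** *For every field $\mathbb F$, every $S\subseteq\mathbb F$ of size $s$, and every $n$, the degree-$d$ functions $S^n\to\mathbb F$ are locally testable with*
$$s^{O(1)}\cdot 2^{O\left((d/s+\sqrt d)\log^2(2d)\right)}$$
*queries. If $s\ge 2^{14}d^4$, then $s^{O(1)}(2d)^{O(\sqrt d)}$ queries suffice.*

For instance, at $s=2d$ the number of queries drops from $2^{\widetilde O(d^4)}$ to $2^{\widetilde O(\sqrt d)}$. Our second result shows that the term $\sqrt d$, which does not occur over finite fields, is necessary.

**Theorem 1.2.** *Let $s>5\sqrt d$. Every field that is infinite, or sufficiently large in terms of $s$ and $d$, contains a set $S$ of size $s$ with the following property. For all $n\ge\sqrt d$, every local test for the degree-$d$ functions on $S^n$ makes at least $2^{\sqrt d-2}$ queries. Over $\mathbb R$, almost every $S$ has this property, and so does some set of integers.*

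*If $s\ge 2d+2$, the bound also holds for adaptive two-sided tests that only need to reject functions at distance at least $1/2$.*

When $s\ge 2d+2$, the code in Theorem 1.2 has relative distance above $1/2$ and has constraints of weight $d+2$. It is still hard to test.

Let $q(s,d)$ be the optimal number of queries, in the worst case over $\mathbb F$, $n$ and sets $S$ of size $s$. Combining the two theorems with the usual dual-distance bound gives the following.

**Corollary 1.3.** *For all $s$ and $d$,*
$$\Omega\!\left(\frac ds+\sqrt d\right)\ \le\ \log q(s,d)\ \le\ O\!\left(\Big(\frac ds+\sqrt d\Big)\log^2(2d)+\log s\right).$$

Finally, the most familiar grid is much easier than the worst case.

**Theorem 1.4.** *Let $s\ge 2^{13}d^3$ and $S=\{0,1,\dots,s-1\}$, in a field of characteristic zero or at least $s$. For every $n$, the degree-$d$ functions on $S^n$ are locally testable with $s^{O(1)}$ queries.*

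Hence for $s=2^{13}d^3$ there are two sets of $s$ integers, one testable with $\mathrm{poly}(d)$ queries and the other requiring $2^{\Omega(\sqrt d)}$.

**Remark 1.5.** We do not determine the logarithmic factors in Corollary 1.3, nor the dependence on $s$ when $s$ is very large. For constant $s$, the bounds of [BSS20, ASS23] have fewer logarithmic factors in the exponent than Theorem 1.1.

### 1.2 Technical contributions

The tests of [BSS20, ASS23] make every query uniformly distributed, and their analyses use hypercontractivity. The test of [ASS23] first checks that $f$ is a sum of $d$-juntas, a step that already costs $2^d$ queries. We use none of these ingredients.

Our test substitutes for each $x_i$ a random one of $K=\mathrm{poly}(s,d)$ new variables $y_1,\dots,y_K$. Most points $y$ then correspond to very atypical points of $S^n$. This does no harm, because a degree-$d$ function must be correct there too. All we need is one point $y^*$ that corresponds to a uniform point of $S^n$. The analysis has two parts.

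The first part is an *agreement lemma*. Suppose each substitution is assigned a degree-$d$ polynomial in $y$, and these polynomials are mostly consistent on the hyperplanes $y_j=y_{j'}$. We show that most of them come from one polynomial $P(y,x)$. It is important that $P$ may depend on $y$; at the end we set $y=y^*$. The use of tables of local polynomials follows [RS97], and the induction, with its small-distance and large-distance lemmas, follows [BKSSZ10]. Conditioning on the randomness of one coordinate is also used in [WYZ24]. Our small-distance lemma needs only a spectral gap, so the total loss is polynomial.

The second part is a *verifier* for functions of $K$ variables, which certifies the value at any requested point without reading the whole grid. We split the variables into blocks and test the degree in each block using tensor codes [BS06, Vid15]. We then certify individual values along a chain of nested subgrids, an idea from relaxed local correction [GRR18, KM24].

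It remains to check the total degree, with certified access to a polynomial of degree at most $2d$. We do this by identifying random pairs of variables, as in [BSS20]. At most $2d$ of the $\binom r2$ identifications of $r$ variables can kill the top form, so we can continue until $r\approx\sqrt d$. Over small alphabets, identification can also lower the degree by creating an exponent of $s$ or more. We prevent this by guessing $O(d/s)$ variables to leave alone. These two effects give the exponent in Theorem 1.1. Over the integer grid, a single line replaces this step.

For the lower bound, we treat the elements of $S$ as indeterminates and differentiate with respect to them. This shows that the ideal of top forms of polynomials vanishing on a query set is closed under the operators $\sum_i x_i^j\,\partial/\partial x_i$ for $j\ge2$. A set of fewer than $2^\ell$ points satisfies a multilinear equation in $\ell$ variables. As in the polynomial method for joints [GK10], we differentiate this equation repeatedly. The outcome is a fixed polynomial of degree about $\ell^2$ whose degree drops on *every* such set.

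**Organization:** Section 2 fixes notation and collects facts about polynomials. Section 3 describes the test and proves Theorems 1.1 and 1.4 from two lemmas. These lemmas are proved in Sections 4 and 5. Section 6 proves the lower bounds.

## 2 Preliminaries

Random choices are uniform unless stated otherwise. Distances between functions are relative Hamming distances. We write $\delta_d(f)$ for the distance from $f$ to the degree-$d$ functions.

### 2.1 Local testability

We use the definition from [ASS23].

**Definition 2.1 (Local test).** A *local test* for the degree-$d$ functions is a randomized oracle algorithm that accepts every degree-$d$ function with probability $1$ and rejects every $f$ with probability at least $\delta_d(f)/2$.

If a one-sided procedure rejects with probability at least $\delta_d(f)/L$, then $\lceil L\rceil$ independent repetitions form a local test.

### 2.2 Polynomials and tensor products

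For $\Omega\subseteq\mathbb F$, a polynomial is *reduced* if all its individual degrees are less than $|\Omega|$. Every polynomial function on $\Omega^r$ has a unique reduced representation, and reduction does not raise the degree. The *degree* of the function is the degree of this representation.

A nonzero polynomial of degree at most $e$ is nonzero on at least a $1-e/\sigma$ fraction of any grid whose sides have size at least $\sigma$ (the Schwartz–Zippel lemma). If $|Y|=\sigma\ge2$, a nonzero degree-$e$ function on $Y^r$ is also nonzero on at least a $\sigma^{-e/(\sigma-1)}$ fraction of the points [AF93]. Using the first bound when $\sigma\ge2e$ and the second otherwise, we get the following.

**Fact 2.2.** *For $e\ge1$, a nonzero degree-$e$ function on $Y^r$ is nonzero on at least a $(2e)^{-2e/\sigma}$ fraction of the points.*

Let $C_i$ be linear spaces of functions on finite sets $Z_i$. Their tensor product consists of the functions on $\prod_i Z_i$ whose restrictions to all lines in direction $i$ lie in $C_i$, for every $i$. Its minimum distance is the product of the minimum distances.

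We will use hyperplanes $\{z\in\Omega^r: z_v=z_u+a\}$, where $u\ne v$ and $\Omega+a=\Omega$. Dropping either $z_u$ or $z_v$ identifies such a hyperplane with $\Omega^{r-1}$, and both choices give the same notion of degree. A family of hyperplanes $H_t=\{z_{v_t}=z_{u_t}+a_t\}$ has *private variables* if the $v_t$ are distinct and no $v_t$ equals any $u_{t'}$.

**Claim 2.3.** *Suppose $H_1,\dots,H_R$ have private variables.*

1. *If $R>d$, then a degree-$d$ function vanishing on every $H_t$ is zero.*
2. *If $P_t$ is a degree-$d$ function on $H_t$, and these functions agree on pairwise intersections, then one degree-$d$ function on $\Omega^r$ extends them all.*

*Proof.* Let $E_t$ be the operator that substitutes $z_{u_t}+a_t$ for $z_{v_t}$. These operators commute and do not raise the degree.

For item 1, each monomial of degree at most $d$ omits some $z_{v_t}$, so it is killed by $\prod_t(I-E_t)$. But this product fixes every function that vanishes on all the $H_t$.

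For item 2, view $P_t$ as a function on $\Omega^r$ that does not depend on $z_{v_t}$. The hypothesis says $E_tP_{t'}=E_{t'}P_t$. Put $Q_0=0$ and $Q_t=Q_{t-1}+P_t-E_tQ_{t-1}$. Then $E_tQ_t=P_t$. For $t'<t$, induction gives $E_{t'}Q_t=P_{t'}+E_{t'}P_t-E_tP_{t'}=P_{t'}$. So $Q_R$ is the required function. ∎

## 3 Low-degree testing

We prove Theorems 1.1 and 1.4 together. A *label* is an affine form $y_j+a$ in the variables $y_1,\dots,y_K$. Labels with the same $j$ form a *group*. The test uses a set $\Lambda$ of $N$ labels and a finite set $Y$ in which the $y_j$ take values. The analysis also uses a set $\Omega\supseteq Y$ and integers $B$ and $R=32B$.

**Setting A (arbitrary $S$).** Let $\Omega=Y=S$ and $B=2d^2$. Let $K$ be the least multiple of $s$ that is at least $4R^2=2^{14}d^4$. Let $\Lambda=\{y_1,\dots,y_K\}$. Fix $y^*\in S^K$ containing each element of $S$ equally often.

**Setting B (integer grid).** Let $\Omega=\mathbb F$, $B=d$, $K=4R^2=2^{12}d^2$ and $M=\lceil s/K\rceil$. Split $S$ into $K$ consecutive intervals of length $M$ or $M-1$, the last having length $M$. Let $y_j^*$ be the left endpoint of the $j$-th interval. The $j$-th group consists of the forms $y_j+a$ for which $y_j^*+a$ lies in that interval. Let $Y=\{0,\dots,s-M\}$. Here $N=s$ and $|Y|\ge s/2\ge dK$.

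In both settings, put $\sigma=|Y|$ and $\theta=(2d)^{-2d/\sigma}$. Let $\mathcal H$ be the set of hyperplanes $\{y\in\Omega^K:\lambda(y)=\lambda'(y)\}$, where $\lambda,\lambda'$ are labels from different groups. We have the following properties.

- **(L1)** There are $K\ge4R^2$ groups, each with at most $2N/K$ labels.
- **(L2)** Every label maps $Y^K$ into $S$. For random $\lambda\in\Lambda$, the value $\lambda(y^*)$ is uniform in $S$.
- **(L3)** On each $H\in\mathcal H$, a label coincides with at most one other label. Two labels from different groups coincide on exactly one $H$, and two distinct labels from the same group coincide on none.
- **(L4)** Distinct degree-$d$ functions on $H\in\mathcal H$ differ on at least a $\theta/2$ fraction of $H\cap Y^K$.

Properties (L1)–(L3) follow directly from the definitions. Property (L4) is Fact 2.2 in Setting A. In Setting B, $H\cap Y^K$ is a grid with sides at least $\sigma-M\ge\sigma/2$, so the Schwartz–Zippel lemma gives a fraction at least $1-2d/\sigma\ge1/2$.

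The test calls the following kind of subroutine.

**Definition 3.1 (Verifier).** A *verifier* for $Y^r$ is a non-adaptive randomized algorithm that is given a point $y\in Y^r$ and oracle access to $g:Y^r\to\mathbb F$. It must satisfy two conditions.

- It never rejects a degree-$d$ function.
- For every $g$ there is a degree-$d$ function $P_g$ such that, at every point $y$ with $g(y)\ne P_g(y)$, it rejects with probability at least $1/2$.

Let $V(r)$ be the least $q$ such that $Y^{r'}$ has a $q$-query verifier for every $r'\le r$.

For $h=(h_1,\dots,h_n)\in\Lambda^n$, write $h(y)=(h_1(y),\dots,h_n(y))$.

> **Test $\mathrm{Deg}(f)$: gets query access to $f:S^n\to\mathbb F$**
>
> 1. Choose $h\in\Lambda^n$ at random. Define $f_h:Y^K\to\mathbb F$ by $f_h(y)=f(h(y))$.
> 2. Choose a random element of $\mathcal H\cup\{*\}$. If it is $*$, set $y=y^*$. If it is $H$, choose $y\in H\cap Y^K$ at random.
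> 3. Run the verifier for $Y^K$ on $f_h$ at the point $y$. Accept if it accepts.

The analysis rests on two lemmas. The first bounds the cost of Step 3.

**Lemma 3.2 (Verifier lemma).** *In Setting A, $V(K)\le s^{O(1)}(2d)^{O(\sqrt d)}$ if $s\ge2^{14}d^4$, and $V(K)\le 2^{O((d/s+\sqrt d)\log^2(2d))}$ otherwise. In Setting B, $V(K)\le s^{O(1)}$.*

For the second we need a definition. A *table* $T$ on $n$ coordinates consists of:

- a degree-$d$ function $T(h)$ on $\Omega^K$, for each $h\in\Lambda^n$;
- a function $T_H(h)$ on $H$, for each $h\in\Lambda^n$ and $H\in\mathcal H$, that depends only on the restrictions of $h_1,\dots,h_n$ to $H$.

For a function $P$ on $\Omega^K\times\Omega^n$, let $P\circ h$ be the function $y\mapsto P(y,h(y))$. Define
$$\mathrm{err}(T)=\sum_{H\in\mathcal H}\Pr_h\big[T(h)|_H\ne T_H(h)\big],\qquad \Delta(T,P)=\Pr_h\big[T(h)\ne P\circ h\big].$$

**Lemma 3.3 (Agreement lemma).** *For every table $T$ there is a degree-$d$ function $P$ on $\Omega^K\times\Omega^n$ with $\Delta(T,P)\le 32N\cdot\mathrm{err}(T)$.*

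*Proof of Theorems 1.1 and 1.4.* If $f$ is degree-$d$, so is every $f_h$, and the test accepts. Now let $f$ be arbitrary, and let $\rho$ be its rejection probability.

Let $T(h)=P_{f_h}$. In Setting B this function extends uniquely to a degree-$d$ function on $\Omega^K$, since $\sigma>d$. Let $T_H(h)$ be a degree-$d$ function on $H$ that is closest to $f_h$ on $H\cap Y^K$. We break ties by a rule that depends only on the values of $f_h$ there. This defines a table.

Let $\mu_*$ and $\mu_H$ be the probabilities that $T(h)(y)\ne f_h(y)$, conditioned on choosing $*$ and $H$, respectively, in Step 2. Since $|\mathcal H|+1\le N^2$, Definition 3.1 gives
$$\mu_*+\sum_H\mu_H\le 2N^2\rho .$$
If $T(h)|_H\neq T_H(h)$, then by (L4) and the choice of $T_H(h)$, the function $T(h)$ differs from $f_h$ on at least a $\theta/4$ fraction of $H\cap Y^K$. Hence $\mathrm{err}(T)\le(4/\theta)\sum_H\mu_H$.

Let $P$ be given by Lemma 3.3. The function $P(y^*,\cdot)$ is degree-$d$, and $h(y^*)$ is uniform in $S^n$ by (L2). Therefore
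$$\delta_d(f)\ \le\ \Pr_h\big[f(h(y^*))\ne P(y^*,h(y^*))\big]\ \le\ \mu_*+32N\,\mathrm{err}(T)\ \le\ \frac{256N^3}{\theta}\,\rho .$$
Repeating the test gives a local test with $O(N^3/\theta)\cdot V(K)$ queries. Both theorems now follow from Lemma 3.2. ∎

## 4 Agreement of local polynomials

We prove Lemma 3.3 by induction on $n$. For $i\in[n]$ and $\lambda\in\Lambda$, let $T^{i,\lambda}$ be the table on $n-1$ coordinates obtained by fixing $h_i=\lambda$. Note that
$$\mathbb E_\lambda\,\mathrm{err}(T^{i,\lambda})=\mathrm{err}(T).\tag{1}$$
Put $\varepsilon=1/(16N)$. The first lemma below upgrades a small amount of agreement to almost full agreement. The second supplies the small amount.

**Lemma 4.1 (Small-distance lemma).** *If $P$ is degree-$d$ and $\Delta(T,P)\le1-8B/N$, then $\Delta(T,P)\le2\,\mathrm{err}(T)$.*

**Lemma 4.2 (Large-distance lemma).** *Let $(i_t,\lambda_t)$, $t\in[R]$, be pairs of one of two kinds:*

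- *(a) the $i_t$ are distinct;*
- *(b) the $i_t$ are all equal, and the $\lambda_t$ lie in distinct groups.*

*Suppose that for each $t$ we have $\mathrm{err}(T^{i_t,\lambda_t})\le\varepsilon$, and $\Delta(T^{i_t,\lambda_t},P_t)\le2\varepsilon$ for some degree-$d$ function $P_t$. Then $\Delta(T,P)\le1-8B/N$ for some degree-$d$ function $P$.*

*Proof of Lemma 3.3.* Let $\varepsilon_n=\varepsilon\,(1-2R/K)^{\min(n,R)}$. By (L1), $\varepsilon_n\ge\varepsilon(1-2R^2/K)\ge\varepsilon/2$. We claim that if $\mathrm{err}(T)\le\varepsilon_n$, then $\Delta(T,P)\le2\,\mathrm{err}(T)$ for some degree-$d$ function $P$. This suffices, because the lemma is trivial when $\mathrm{err}(T)>1/(32N)$.

For $n=0$, take $P$ to be the single entry of $T$. For $n\ge1$, call $(i,\lambda)$ *good* if $\mathrm{err}(T^{i,\lambda})\le\varepsilon_{n-1}$. There are two cases.

- If $n>R$, then $\varepsilon_n=\varepsilon_{n-1}$. By (1), every coordinate belongs to a good pair. So there are $R$ good pairs of kind (a).
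- If $n\le R$, then by (1) and Markov's inequality, $(n,\lambda)$ is good for at least a $2R/K$ fraction of the labels $\lambda$. By (L1), these labels meet at least $R$ groups. So there are $R$ good pairs of kind (b).

In both cases the induction hypothesis provides the functions $P_t$. The claim follows by applying Lemma 4.2 and then Lemma 4.1. ∎

The proofs of the two lemmas use the following claims, which are proved in Section 4.3.

**Claim 4.3.** *A nonzero degree-$d$ function on $\Omega^K$ vanishes on at most $B$ members of $\mathcal H$.*

**Claim 4.4.** *Let $Z$ be $\Omega^K$ or a member of $\mathcal H$, and let $Q$ be a nonzero degree-$d$ function on $Z\times\Omega^n$. Then $Q\circ h$ vanishes on $Z$ for at most half of all $h\in\Lambda^n$.*

### 4.1 Small-distance lemma

*Proof of Lemma 4.1.* Work with real-valued functions and the uniform measure. For $H\in\mathcal H$, let $\Pi_H$ average a function on $\Lambda$ over the labels that have the same restriction to $H$. This is an orthogonal projection. For $\varphi:\Lambda\to\mathbb R$, property (L3) gives
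$$\sum_H\big(\|\varphi\|^2-\|\Pi_H\varphi\|^2\big)=\frac1{2N}\sum_{\{\lambda,\lambda'\}}\big(\varphi(\lambda)-\varphi(\lambda')\big)^2,$$
where the sum on the right is over pairs from different groups.

The sum of squares over *all* pairs equals $N^2\,\mathrm{Var}\,\varphi$. Each group has at most $N/2$ labels, so the pairs inside groups contribute at most half of this. The displayed quantity is therefore at least $(N/4)\mathrm{Var}\,\varphi$.

The same bound holds on $\Lambda^n$:
$$\sum_H\big(\|\varphi\|^2-\|\Pi_H^{\otimes n}\varphi\|^2\big)\ \ge\ \frac N4\,\mathrm{Var}\,\varphi .\tag{2}$$
To see this, write $\varphi=\sum_{U\subseteq[n]}\varphi_U$, where $\varphi_U$ depends only on the coordinates in $U$ and has mean zero in each of them. Each $\Pi_H^{\otimes n}$ preserves this orthogonal decomposition. If $i\in U$, then $\|\Pi_H^{\otimes n}\varphi_U\|$ is at most the norm obtained by applying $\Pi_H$ in coordinate $i$ alone. The one-coordinate bound then applies to each $\varphi_U$ with $U\neq\emptyset$, and summing gives (2).

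Let $\mathcal B=\{h:T(h)\ne P\circ h\}$ and $b=\Delta(T,P)$. Given $H$ and a random $h$, let $h'$ be a random tuple with the same restriction to $H$ as $h$. Applying (2) to the indicator of $\mathcal B$ gives
$$\frac N4\,b(1-b)\ \le\ \sum_H\Pr[h\in\mathcal B,\ h'\notin\mathcal B].$$
Suppose $h\in\mathcal B$ and $h'\notin\mathcal B$, and suppose also that $T(h)|_H=T_H(h)$ and $T(h')|_H=T_H(h')$. Since $T_H(h)=T_H(h')$, we get
$$T(h)|_H=T(h')|_H=(P\circ h')|_H=(P\circ h)|_H .$$
So the nonzero degree-$d$ function $T(h)-P\circ h$ vanishes on $H$. By Claim 4.3, for each $h\in\mathcal B$ this happens for at most $B$ choices of $H$. Both $h$ and $h'$ are uniform, so
$$\frac N4\,b(1-b)\le Bb+2\,\mathrm{err}(T).$$
The left side is at least $2Bb$ by hypothesis. Hence $b\le2\,\mathrm{err}(T)$. ∎

### 4.2 Large-distance lemma

*Proof of Lemma 4.2.* View $P_t$ as a function on the hyperplane $L_t=\{x_{i_t}=\lambda_t(y)\}$ in $\Omega^K\times\Omega^n$. These hyperplanes have private variables. In case (a) these are the $x_{i_t}$, and in case (b) they are the variables $y_j$ that occur in the $\lambda_t$. We first show that $P_t=P_{t'}$ on $L_t\cap L_{t'}$.

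**Case (a).** The intersection is a copy of $\Omega^K\times\Omega^{n-2}$. Fix $h_{i_t}=\lambda_t$ and $h_{i_{t'}}=\lambda_{t'}$, and choose the other labels at random. Fixing one more label raises an error probability by a factor of at most $N$. So both $P_t\circ h$ and $P_{t'}\circ h$ equal $T(h)$, except with probability at most $2\cdot N\cdot2\varepsilon=1/4$. By Claim 4.4, $P_t-P_{t'}$ is zero on the intersection.

**Case (b).** The intersection is a copy of $H\times\Omega^{n-1}$, where $H=\{\lambda_t=\lambda_{t'}\}$. Choose the other $n-1$ labels at random. Complete them to $h$ using $\lambda_t$, and to $h'$ using $\lambda_{t'}$. Except with probability at most $6\varepsilon<1/2$,
$$(P_t\circ h)|_H=T(h)|_H=T_H(h)=T_H(h')=T(h')|_H=(P_{t'}\circ h')|_H .$$
Again Claim 4.4 shows that $P_t-P_{t'}$ is zero on the intersection.

By Claim 2.3, some degree-$d$ function $P$ extends all the $P_t$. Each event $h_{i_t}=\lambda_t$ has probability $1/N$, and any two of them occur together with probability at most $1/N^2$. Conditioned on one of them, $T(h)=P\circ h$ except with probability $2\varepsilon$. Since $R\le N$,
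$$\Pr_h[T(h)=P\circ h]\ \ge\ \frac RN-\frac{R^2}{2N^2}-\frac{2\varepsilon R}{N}\ \ge\ \frac R{4N}=\frac{8B}N .\qquad∎$$

### 4.3 Vanishing on hyperplanes

*Proof of Claim 4.3.* In Setting B we have $\Omega=\mathbb F$ and $|\mathbb F|>d$. Each hyperplane on which the function vanishes gives a different linear factor, so there are at most $d$ of them.

In Setting A, form the graph on $[K]$ whose edges are the pairs $\{j,j'\}$ for which the function vanishes on $y_j=y_{j'}$. Matchings and stars give families with private variables. By Claim 2.3, the graph has no matching or star with $d+1$ edges. The endpoints of a maximal matching are at most $2d$ vertices that cover all edges. So there are at most $2d^2$ edges. ∎

*Proof of Claim 4.4.* We show by induction on $n$ that if the reduced form of $Q$ has degree at most $e$ in the variables $x$, then $Q\circ h$ vanishes with probability at most $2de/N$. This suffices, since $e\le d$ and $N\ge4d^2$.

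The case $n=0$ is trivial. If $Q$ does not involve $x_n$, use the induction hypothesis. Otherwise, the coefficient of the highest power of $x_n$ has degree at most $e-1$ in $x$. It stays nonzero after substituting $h_1,\dots,h_{n-1}$, except with probability $2d(e-1)/N$. In that event, $Q$ becomes a nonzero degree-$d$ function on $Z\times\Omega$.

This function vanishes on at most $d$ hyperplanes of the form $x_n=\lambda(y)$. In Setting A this follows from Claim 2.3, applied to a star, and in Setting B from counting linear factors. By (L3), each such hyperplane comes from at most two labels. So the choice of $h_n$ adds at most $2d/N$ to the probability. ∎

## 5 Verifiers

There is a simple verifier for few variables. Fix $Y_0\subseteq Y$ of size $\min(\sigma,d+1)$. A degree-$d$ function on $Y^r$ is determined by its values on $Y_0^r$. Read $g$ on $Y_0^r$, and reject if these values fit no degree-$d$ function. Otherwise let $P_g$ be that function, and accept if and only if $g(y)=P_g(y)$. Thus
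$$V(r)\le(d+1)^r+1.\tag{3}$$

To handle more variables, we use a tool that only has to work on exact polynomials.

**Definition 5.1 (Degree check).** A *degree check* for $Y^r$ is a non-adaptive algorithm that always accepts degree-$d$ functions, and rejects with probability at least $1/2$ every function whose degree lies in $(d,2d]$. Let $c(r)$ be the least $q$ such that $Y^{r'}$ has a $q$-query degree check for every $r'\le r$.

**Lemma 5.2 (Lifting lemma).** *If $r\le mk$, then $V(r)\le O\big(c(r)\,\sigma\,r^{16}\,\theta^{-7m}\big)\cdot V(2k)$.*

**Lemma 5.3.** *For every $Y$, we have $c(r)\le r^{2\lfloor4d/\sigma\rfloor}(2d)^{O(d/\sigma+\sqrt d)}$. In Setting B, $c(r)\le2d+1$.*

*Proof of Lemma 3.2.* There are three cases.

- **Setting A with $s\ge2^{14}d^4$.** Here $K=\sigma=s$ and $c(K)\le(2d)^{O(\sqrt d)}$. Apply Lemma 5.2 with $k=\lceil\sqrt d\rceil$ and $m=\lceil s/k\rceil\le2s/k$. Then $\theta^{-m}\le(2d)^{4\sqrt d}$, and (3) gives $V(2k)\le(2d)^{O(\sqrt d)}$.
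- **Setting A with $s<2^{14}d^4$.** Here $K=O(d^4)$. For $10\le r\le K$, apply Lemma 5.2 with $m=3$ and $k=\lceil r/3\rceil$. This gives $V(r)\le(2d)^{O(d/s+\sqrt d)}\,V(2k)$, and $2k\le4r/5$. After $O(\log(2d))$ such steps, fewer than ten variables remain, and (3) applies.
- **Setting B.** Apply Lemma 5.2 with $k=1$ and $m=K$. Since $\sigma\ge dK$, we have $\theta^{-m}\le(2d)^2$. Also $V(2)=O(d^2)$ by (3). ∎

### 5.1 Lifting lemma

Suppose the variables are divided into $m$ blocks of size at most $k$. Let $\mathcal C$ be the space of functions that have degree at most $d$ in each block. It contains all degree-$d$ functions. It is a tensor product, so its minimum distance is at least $\theta^m$. We prove the following claim in Section 5.2.

**Claim 5.4.** *There is a non-adaptive test with $V(2k)$ queries that always accepts degree-$d$ functions, and rejects each $g$ with probability at least $\frac{\theta^{5m}}{2m^{14}}\,\mathrm{dist}(g,\mathcal C)$.*

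*Proof of Lemma 5.2.* The bound is increasing in $r$ and $m$, so it is enough to build a verifier for $Y^r$ using $m\le r$ nonempty blocks. Given $g$, fix a member $P$ of $\mathcal C$ closest to $g$.

**Certifying one value.** We first give a procedure $\mathrm{Cert}(z)$ that never rejects a degree-$d$ function, and rejects with probability at least $1/2$ if $g(z)\ne P(z)$.

Let $G_t$ be the subgrid on which the first $t$ coordinates agree with $z$. Let $\mathcal C_t$ be the space of functions on $G_t$ with degree at most $d$ in what remains of each block. Put $\eta=\theta^m/(4\sigma)$. For each $t<r$, the procedure runs the test of Claim 5.4 on $G_t$. It repeats that test enough times to reject with probability $1/2$ if $\mathrm{dist}(g|_{G_t},\mathcal C_t)>\eta$. The total cost is $O(\sigma r^{15}\theta^{-6m})\,V(2k)$.

Suppose that every $g|_{G_t}$ is within distance $\eta$ of some $P_t\in\mathcal C_t$. We may take $P_0=P$ and $P_r=g(z)$. The subgrid $G_{t+1}$ is a $1/\sigma$ fraction of $G_t$. So $P_t|_{G_{t+1}}$ and $P_{t+1}$ are members of $\mathcal C_{t+1}$ at distance at most $\sigma\eta+\eta<\theta^m$, and hence are equal. It follows that $P(z)=g(z)$. Thus if $g(z)\ne P(z)$, some $g|_{G_t}$ is at distance more than $\eta$, and $\mathrm{Cert}(z)$ behaves as claimed.

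**Checking the total degree.** Consider the following round.

1. Choose $t\in[m]$ at random, and give random values to all variables outside the first $t$ blocks.
2. Run a degree check on the resulting restriction of $g$.
3. Run $\mathrm{Cert}(z)$ at every point $z$ queried by the degree check.

A degree-$d$ function always passes. Suppose instead that $\deg P>d$. Let $D_t$ be the degree of $P$ in the variables of the first $t$ blocks. Since $D_0=0$ and $D_t\le D_{t-1}+d$, some $t$ satisfies $d<D_t\le2d$.

For this $t$, pick a monomial of degree $D_t$ in the first $t$ blocks that occurs in $P$. Its coefficient is a nonzero function of degree at most $d$ in each remaining block. So with probability at least $\theta^m$, the restriction of $P$ has degree exactly $D_t$. In that case, with probability at least $1/2$, the degree check makes random choices on which it would reject $P$.

If $g=P$ at all the queried points, the check then rejects $g$. If not, some call to $\mathrm{Cert}$ rejects with probability at least $1/2$. Altogether, a round rejects with probability at least $\theta^m/(4m)$.

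**The verifier.** On input $y$, run $\mathrm{Cert}(y)$ and $O(m\theta^{-m})$ independent rounds. If $\deg P\le d$, set $P_g=P$. Otherwise the rounds reject with probability at least $1/2$ whatever $y$ is, and we may set $P_g=0$. The number of queries is as stated. ∎

### 5.2 Testing the degree in each block

The next claim is the three-dimensional case of Viderman's theorem [Vid15], which builds on [BS06]. We reproduce his argument, since we need unequal factors and possibly infinite fields.

**Claim 5.5.** *Let $C_1,C_2,C_3$ be linear spaces of functions on finite sets $Z_1,Z_2,Z_3$, with minimum distances $\delta_1,\delta_2,\delta_3$, and let $\tau=\delta_1\delta_2\delta_3$. For a function $g$ on $Z_1\times Z_2\times Z_3$, let $\alpha_i$ be the average distance of a slice $z_i=\mathrm{const}$ from the tensor product of the other two spaces. Then*
$$\mathrm{dist}(g,C_1\otimes C_2\otimes C_3)\le7(\alpha_1+\alpha_2+\alpha_3)/\tau .$$

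*Proof.* Let $\alpha=\alpha_1+\alpha_2+\alpha_3$. Obtain $g_i$ by replacing each slice $z_i=\mathrm{const}$ with a closest member of that tensor product. Let $E$ be the set where $g_1,g_2,g_3$ are not all equal. Its density is at most $\alpha$. Call a slice *heavy* if $E$ has density at least $\tau/2$ in it.

Every point of $E$ lies in a heavy slice. Indeed, suppose $g_1\ne g_2$ at $(z_1,z_2,z_3)$. On the line $(z_1,z_2,\cdot)$ both functions lie in $C_3$, so they differ at a $\delta_3$ fraction of the points $(z_1,z_2,t)$. At each such point, $g_3$ differs from $g_1$ or from $g_2$. Say it differs from $g_1$ at half or more of them. For each of these $t$, the functions $g_1$ and $g_3$ are distinct members of $C_2$ on the line $(z_1,\cdot,t)$. So $E$ has density at least $\delta_2\delta_3/2$ in the slice of $z_1$. The other cases are symmetric.

Let $U_i\subseteq Z_i$ index the slices that are not heavy. It omits at most a $2\alpha/\tau$ fraction of $Z_i$. On $U_1\times U_2\times U_3$ the three functions $g_i$ agree. Their common restriction therefore lies in $\bigotimes_i C_i|_{U_i}$, and so extends to a member of $\bigotimes_iC_i$. This member is within distance $\alpha_1+6\alpha/\tau\le7\alpha/\tau$ of $g$. ∎

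*Proof of Claim 5.4.* If $m\le2$, run the verifier at a random point. It rejects with probability at least $\delta_d(g)/2\ge\mathrm{dist}(g,\mathcal C)/2$.

If $m\ge3$, divide the blocks into three parts that are as equal as possible. Choose one part at random, give its variables random values, and recurse. At most $\lceil2m/3\rceil\le4m/5$ blocks remain. By induction and Claim 5.5, the rejection probability is at least
$$\frac{\theta^{4m}}{2(4m/5)^{14}}\cdot\frac{\theta^m}{21}\,\mathrm{dist}(g,\mathcal C).$$
This proves the claim, since $21\cdot(4/5)^{14}<1$. ∎

### 5.3 Degree checks

*Proof of Lemma 5.3.* Let $G$ be a reduced polynomial in $z_1,\dots,z_r$ of degree $D\in(d,2d]$.

In Setting B, choose $b\in\{1,\dots,4d\}^r$ at random. Query the points $jb$ for $j=0,\dots,2d$, which lie in $Y^r$ because $8d^2<\sigma$. Accept if the answers fit a polynomial in $j$ of degree at most $d$. With probability at least $1/2$, the degree-$D$ part of $G$ is nonzero at $b$, and then the check rejects.

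For general $Y$, let $u=\lfloor4d/\sigma\rfloor$ and $k=\lceil3\sqrt d\,\rceil$. Each variable is either *free* or *frozen*, and at the start all are free.

> **One trial of the degree check: gets query access to a function on $Y^r$**
>
> 1. While more than $k$ variables are free, make one move. If fewer than $u$ variables are frozen, then with probability $1/r$ the move freezes a random free variable. In all other cases it identifies a random pair of free variables, giving one free variable.
> 2. The resulting function has at most $u+k$ variables. Run the verifier from (3) on it at a random point.

Degree-$d$ functions always pass. To analyze the trial on $G$, we follow the degree-$D$ part of the current reduced polynomial. An identification acts on this part by substitution, followed by deletion of the monomials that have an exponent of $\sigma$ or more.

We maintain a monomial in the frozen variables whose coefficient $\Gamma$ in this part is a nonzero polynomial in the free variables. At the start, the monomial is $1$ and $\Gamma$ is the whole degree-$D$ part. Define the *successful* moves as follows.

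- Suppose some free variable $z_i$ occurs in $\Gamma$ with an exponent $e\ge\sigma/2$. Then freezing $z_i$ is successful, and we replace $\Gamma$ by the coefficient of $z_i^e$ in $\Gamma$. Each such move lowers $\deg\Gamma$ by at least $\sigma/2$, so at most $u$ of them are ever needed. The trial makes this move with probability at least $1/r^2$.
- Otherwise all exponents in $\Gamma$ are below $\sigma/2$. Then identifying $z_i$ with $z_j$ is successful whenever $z_i-z_j$ does not divide $\Gamma$. No monomial of $\Gamma$ is deleted, so $\Gamma$ stays nonzero. At most $2d$ pairs are excluded. With $r'$ free variables, the trial makes such a move with probability at least $(1-1/r)\big(1-2d/\binom{r'}2\big)$.

Each value $r'>k$ occurs at most once, and $2d/\binom{r'}2\le1/2$ for these values. Also $\sum_{r'>k}1/\binom{r'}2=2/k$. If $r>k$, all moves are therefore successful with probability at least
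$$r^{-2u}\,(1-1/r)^r\prod_{r'>k}\Big(1-\frac{2d}{\binom{r'}2}\Big)\ \ge\ r^{-2u}\cdot\frac14\cdot4^{-4d/k}\ =\ r^{-2u}\,2^{-O(\sqrt d)} .$$
If $r\le k$, there are no moves to make.

When all moves are successful, the final function has degree exactly $D$. By Fact 2.2, it differs from every degree-$d$ function on at least a $(4d)^{-4d/\sigma}$ fraction of the points. So Step 2 rejects with at least this probability. A trial makes at most $(d+1)^{u+k}+1$ queries, and repeating it gives the stated bound. ∎

## 6 Lower bounds

Both lower bounds exhibit a function that is not degree-$d$, but agrees with a degree-$d$ function on every small set of points. No local test that makes so few queries can reject such a function.

### 6.1 Generic grids

Let $\ell$ be the largest integer with $\ell(\ell+1)\le d+1$, so that $\sqrt d-2<\ell\le\sqrt d$. In the variables $x_1,\dots,x_\ell$, define
$$w_i=x_i^2\prod_{j\ne i}(x_i-x_j),\qquad f=x_1^{\,d+1-\ell(\ell+1)}\prod_{i=1}^\ell w_i .$$
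Then $f$ is homogeneous of degree $d+1$. Its individual degrees are at most $2\ell+(2\ell+1)\le5\sqrt d<s$. So for every set $S$ of size $s$ and every $n\ge\ell$, it defines a function of degree exactly $d+1$ on $S^n$.

**Lemma 6.1.** *Let $\mathbb F_0$ be a prime field, let $a_1,\dots,a_s$ be indeterminates, and let $\mathbb L=\mathbb F_0(a_1,\dots,a_s)$. On every set $X\subseteq\{a_1,\dots,a_s\}^\ell$ with $|X|<2^\ell$, the polynomial $f$ agrees with a polynomial over $\mathbb L$ of degree at most $d$.*

*Proof of Theorem 1.2.* Let $\mathbb F_0$ be the prime field of $\mathbb F$. For each $X$ as in Lemma 6.1, form the matrix of evaluations on $X$ of the monomials of degree at most $d$. By the lemma, appending the column of values of $f$ does not raise its rank. Choose a nonzero minor of this matrix of maximum size.

Let $\Psi\in\mathbb F_0[a_1,\dots,a_s]$ be the product of these minors over all $X$, multiplied by $\prod_{i<j}(a_i-a_j)$. It is nonzero, and its degree is bounded in terms of $s$ and $d$. So it has a non-root in $\mathbb F^s$ whenever $\mathbb F$ is infinite or large enough. Over $\mathbb R$, almost every point is a non-root, and so is some integer point.

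Let $S$ be the set of coordinates of a non-root. Under this specialization, each matrix keeps its rank, and the rank of each augmented matrix cannot increase. Also, $f$ depends only on the first $\ell$ coordinates. Hence on every $X\subseteq S^n$ with $|X|<2^\ell$, the function $f$ agrees with a degree-$d$ function $P_X$. A local test with fewer than $2^\ell$ queries must therefore accept $f$ with probability $1$, which is a contradiction.

Now let $s\ge2d+2$, and consider an adaptive two-sided test with fewer than $2^\ell$ queries. Let $A$ be the number of possible query sequences, which is finite. Choose a finite set $\Phi$ of degree-$d$ functions such that
$$|(\Phi+P_X)\,\triangle\,\Phi|\le|\Phi|/(10A)\qquad\text{for every }X .$$
A large box in the finitely generated abelian group spanned by the $P_X$ has this property.

Fix the coins of the test and draw $P\in\Phi$ at random. The event that the test queries a given sequence $X$ and accepts depends only on the values on $X$. There, $P+f$ and $P+P_X$ coincide. So the probabilities of this event for the inputs $P$ and $P+f$ differ by at most $1/(10A)$. Summing over $X$, the acceptance probabilities differ by at most $1/10$. But $P$ is degree-$d$, while $\delta_d(P+f)\ge1-(d+1)/s\ge1/2$ by the Schwartz–Zippel lemma. So the test cannot be correct with probability $2/3$ on both. ∎

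*Proof of Lemma 6.1.* Let $J_e$ be the space of forms $G$ of degree $e$ such that $G+Q$ vanishes on $X$ for some $Q$ of degree less than $e$. Then $J=\bigoplus_eJ_e$ is an ideal of $\mathbb L[x_1,\dots,x_\ell]$. We must show that $f\in J$. Write $\partial_i$ for $\partial/\partial x_i$.

**Step 1: for every $j\ge2$, the operator $\mathcal D_j=\sum_ix_i^j\partial_i$ preserves $J$.**

Let $P=G+Q$ vanish on $X$, as above. Consider the derivation $\xi=\sum_v a_v^j\,\partial/\partial a_v$ of $\mathbb L$. Let $P^\xi$ be the result of applying $\xi$ to the coefficients of $P$. Each coordinate of a point $x\in X$ is one of the $a_v$, so $\xi(x_i)=x_i^j$. Applying $\xi$ to the equation $P(x)=0$ gives
$$P^\xi(x)+(\mathcal D_jP)(x)=0\qquad\text{for all }x\in X .$$
The polynomial $P^\xi$ has degree at most $e$, and $e<e+j-1$. So $P^\xi+\mathcal D_jP$ equals $\mathcal D_jG$ plus terms of degree less than $e+j-1$. Hence $\mathcal D_jG\in J$.

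**Step 2: the operator $w_i\partial_i$ preserves $J$.**

For a new variable $z$, write
$$z^2\prod_{i'\ne i}(z-x_{i'})=\sum_{j\ge2}c_j(x)\,z^j .$$
This polynomial equals $w_i$ at $z=x_i$, and vanishes at $z=x_{i'}$ for $i'\ne i$. Therefore $w_i\partial_i=\sum_{j\ge2}c_j\mathcal D_j$. Now use Step 1 and the fact that $J$ is an ideal.

**Step 3: if $w$ is a product of linear forms $x_j$ and $x_j-x_{j'}$, and $wG\in J$, then $w\,w_i\,\partial_iG\in J$.**

Every linear factor of $w$ that involves $x_i$ divides $w_i$. By the product rule, $w_i\partial_iw$ is therefore a multiple of $w$. In the identity
$$w\,w_i\,\partial_iG=w_i\partial_i(wG)-(w_i\partial_iw)\,G,$$
the first term on the right lies in $J$ by Step 2, and the second is a multiple of $wG$.

**Conclusion.** There are $2^\ell>|X|$ multilinear monomials, so some nonzero multilinear polynomial vanishes on $X$. Its top form $G$ lies in $J$. Let $\prod_{i\in U}x_i$ be a monomial of $G$. Differentiating $G$ once in each $x_i$ with $i\in U$ leaves a nonzero constant. Starting from $w=1$ and applying Step 3 once for each $i\in U$, we get $\prod_{i\in U}w_i\in J$. This product divides $f$, so $f\in J$. ∎

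### 6.2 Small grids

The following bound is the standard dual-distance argument, as in [AKKLR05, KR06].

**Claim 6.2.** *For every $S$ of size $s$ and every $n>d$, a local test makes at least $s^{(d+1)/(s-1)}$ queries.*

*Proof.* Let $X\subseteq S^n$, and fix a graded monomial order. The standard monomials of the vanishing ideal of $X$ form a basis for the functions on $X$. There are $|X|$ of them, they are closed under division, and their exponents are less than $s$.

For $0\le e\le s-1$ we have $e+1\ge s^{e/(s-1)}$. So a standard monomial of degree more than $d$ would have at least $s^{(d+1)/(s-1)}$ divisors. If $|X|$ is smaller than this, every function on $X$ is degree-$d$. A test with so few queries cannot reject $x_1\cdots x_{d+1}$. ∎

*Proof of Corollary 1.3.* The upper bound is Theorem 1.1. If $s\le5\sqrt d$, then Claim 6.2 gives $\log_2q(s,d)\ge d/s\ge\sqrt d/5$. If $s>5\sqrt d$, then $d/s<\sqrt d$, and Theorem 1.2 and Claim 6.2 give $\log_2q(s,d)\ge\max(\sqrt d-2,\,1)$. ∎

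## References

[ABFKY23] V. Arora, A. Bhattacharyya, N. Fleming, E. Kelman, Y. Yoshida. Low degree testing over the reals. SODA 2023.

[ABSSW26] P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan, S. V. Willumsgaard. Low-degree testing over Boolean slices. arXiv:2608.21730, 2026.

[AF93] N. Alon, Z. Füredi. Covering the cube by affine hyperplanes. *European J. Combin.*, 1993.

[AKKLR05] N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn, D. Ron. Testing Reed–Muller codes. *IEEE Trans. Inf. Theory*, 2005.

[ASS23] P. Amireddy, S. Srinivasan, M. Sudan. Low-degree testing over grids. RANDOM 2023. arXiv:2305.04983.

[BFL91] L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Comput. Complexity*, 1991.

[BKSSZ10] A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, D. Zuckerman. Optimal testing of Reed–Muller codes. FOCS 2010.

[BS06] E. Ben-Sasson, M. Sudan. Robust locally testable codes and products of codes. *Random Structures & Algorithms*, 2006.

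[BSS20] M. Bafna, S. Srinivasan, M. Sudan. Local decoding and testing of polynomials over grids. *Random Structures & Algorithms*, 2020.

[GK10] L. Guth, N. H. Katz. Algebraic methods in discrete analogs of the Kakeya problem. *Adv. Math.*, 2010.

[GRR18] T. Gur, G. Ramnarayan, R. Rothblum. Relaxed locally correctable codes. ITCS 2018.

[HSS13] E. Haramaty, A. Shpilka, M. Sudan. Optimal testing of multivariate polynomials over small prime fields. *SIAM J. Comput.*, 2013.

[JPRZ09] C. Jutla, A. Patthak, A. Rudra, D. Zuckerman. Testing low-degree polynomials over prime fields. *Random Structures & Algorithms*, 2009.

[KM24] V. Kumar, G. Mon. Relaxed local correctability from local testing. STOC 2024.

[KR06] T. Kaufman, D. Ron. Testing polynomials over general fields. *SIAM J. Comput.*, 2006.

[RS96] R. Rubinfeld, M. Sudan. Robust characterizations of polynomials with applications to program testing. *SIAM J. Comput.*, 1996.

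[RS97] R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.

[Vid15] M. Viderman. A combination of testability and decodability by tensor products. *Random Structures & Algorithms*, 2015. arXiv:1105.5806.

[WYZ24] A. Westover, E. Yu, K. Zheng. New direct sum tests. arXiv:2409.10464, 2024.
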